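# The instability of a rounded corner in presence of a negative material does not depend on the rounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider a 2D transmission problem between a dielectric and a negative material, when a corner of the interface is rounded inside a disk of radius $\delta$. For contrasts in the critical interval, Chesnel, Claeys and Nazarov proved that the solution does not converge as $\delta\to0$, provided that the rounding is self-similar and that two limit problems are uniquely solvable. We treat arbitrary roundings, without these assumptions. We give an asymptotic expansion whose error, measured in weak $\mathrm L^1$ with respect to the contrast, is bounded independently of the shape of the rounding. At a fixed contrast, under the earlier solvability assumptions, the expansion holds up to the resonances and its exponent is optimal. We deduce that every sequence of roundings is unstable at almost every critical contrast, and that every continuous family is unstable at every contrast of the open critical interval. Finally, we show that the exceptional sets of contrasts in the expansion cannot be removed.

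## 1 Introduction

When losses are neglected, metals at optical frequencies and certain metamaterials have a negative permittivity. Sharp tips made of such materials serve to concentrate fields. A manufactured tip is never exactly sharp, and its shape at small scale is seldom known. One would therefore like to know how much the field depends on this shape.

In two dimensions, the question concerns the equation $-\mathrm{div}(\sigma\nabla u)=f$, where $\sigma$ changes sign across an interface. If the interface is smooth, the problem is Fredholm in $\mathrm H^1$ for every contrast other than $-1$. If it has a corner, this property fails on a whole critical interval of contrasts [3]. It is restored by a radiation condition at the corner, which selects one of two oscillating singularities [4]. For the Neumann–Poincaré operator, Perfekt [9] proved the corresponding limiting absorption principle and the discreteness of the embedded eigenvalues.

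Chesnel, Claeys and Nazarov [6] showed that rounding the corner does not regularize the problem. Their Theorem 6.1 gives an expansion with error $O(\delta^{\beta-\varepsilon})$, where $\beta\in(0,2)$ measures the decay of the source at the corner, and the main term oscillates as $\delta\to0$. The theorem requires that:

- the rounding be obtained by dilating one fixed profile;
- the outer and inner limit problems be injective (Assumptions 1 and 2 of [6]);
- $\ln\delta$ stay at a fixed distance from an arithmetic progression.

The subsequent article [7] studies the eigenvalue problem in the same self-similar geometry. This leaves open whether a different rounding, whose shape varies with $\delta$, could be stable.

Let $u^+$ and $u^-$ be the outgoing and incoming solutions for the sharp corner. We prove that, for an arbitrary rounding,
$$u^\delta\approx\frac{u^+-s\,u^-}{1-s},\qquad |s|=1,$$
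where the number $s$ does not depend on $f$. Away from the corner, the error is at most $t\delta^\beta$ outside a set of contrasts of measure $C/t$. As a function of the contrast, $s$ turns at least as fast as for a self-similar rounding, up to a bounded term, and it is equidistributed with discrepancy $O(1/|\ln\delta|)$. None of these constants depends on the rounding. Our main result, Theorem 6.1, also contains a statement at fixed contrast which implies and sharpens [6, Th. 6.1].

Several ideas come from elsewhere. The composite expansion and the overlapping cut-off functions are those of [6]. The continuation in the contrast parallels [9]. Lemma 5.1 is a variant of classical estimates for resolvents multiplied by Hilbert–Schmidt operators, see Naboko [8]. The lower bound on the speed of the phase is an analogue of Wigner's causality bound [12]. For a scalar Herglotz function, and without a rate, equidistribution belongs to the value distribution theory of Breimesser and Pearson [5]; see also [10, §2] and [1].

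Sections 2 and 3 describe the problem and its two limits. In Section 4 we define $s$ and obtain an exact formula for the remainder. Section 5 contains the resolvent estimates, and Section 6 the main theorem. In Section 7 we prove the instability results and show that the expansion cannot hold for all roundings at a prescribed contrast.

## 2 Description of the problem

### 2.1 Geometry of the rounded corner

The sharp geometry is that of [6]. Let $\Omega\subset\mathbb R^2$ be a bounded Lipschitz domain and $O\in\partial\Omega$. We use polar coordinates $(r,\theta)$ at $O$, write $D_\rho=\{r<\rho\}$, and assume that $\Omega\cap D_2$ is the half-disk $\{0<\theta<\pi\}$. A segment issued from $O$ divides $\Omega$ into $\Omega^0_\pm$, with $\Omega_-^0\cap D_2=\{0<\theta<\pi/4\}$. At its other end, it meets a flat part of $\partial\Omega$ orthogonally.

**Definition 2.1.** *A rounding of size $\delta\in(0,1/4)$ is a partition of $\Omega$ into open sets $\Omega^\delta_\pm$ and an interface, with two properties. The sets $\Omega^\delta_\pm$ coincide with $\Omega^0_\pm$ outside $D_\delta$. The interface is a finite union of disjoint smooth curves, each of which is closed or meets $\partial\Omega$ orthogonally at its ends.*

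No bound is imposed on the curvature, the length or the number of these curves.

### 2.2 The problem under study

For $\delta\ge0$, set $\sigma^\delta=1$ in $\Omega_+^\delta$ and $\sigma^\delta=\kappa$ in $\Omega_-^\delta$. The number $\kappa$ is the contrast. All pairings are bilinear, and $\|\cdot\|_\omega$ is the norm of $\mathrm L^2(\omega\cap\Omega)$. Define $A^\delta:\mathrm H_0^1(\Omega)\to\mathrm H^{-1}(\Omega)$ by
$$\langle A^\delta u,v\rangle=\int_\Omega\sigma^\delta\nabla u\cdot\nabla v .$$
We study the problem
$$A^\delta u^\delta=f,\qquad u^\delta\in \mathrm H^1_0(\Omega),\tag{1}$$
for $\kappa$ in the critical interval $I_c=(-1,-1/3)$.

Identify $\mathrm H^{-1}$ with $\mathrm H^1_0$ through $-\Delta$, and let $T$ be the self-adjoint operator of the form $\int_{\Omega^\delta_-}\nabla u\cdot\nabla\bar v$. Then $0\le T\le1$ and
$$A^\delta=\mathrm{Id}+(\kappa-1)T,\qquad R^\delta:=(A^\delta)^{-1}=z(z-T)^{-1},\qquad z=\frac1{1-\kappa}.\tag{2}$$
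In particular $\|R^\delta\|\le|1-\kappa|/|\mathrm{Im}\,\kappa|$ for non-real $\kappa$, also when $\delta=0$.

For a rounding, $A^\delta$ is Fredholm of index zero when $\kappa<0$ and $\kappa\ne-1$. This follows from the local results of [3], see [6, §2.2]. Hence $R^\delta$ is meromorphic in $\mathbb C\setminus\{-1,0\}$. We call its poles *resonant* contrasts.

We shall use unique continuation: a solution of the homogeneous equation in a connected open set which is constant on a disk is constant. Indeed it is piecewise harmonic, and vanishing Cauchy data are transmitted across smooth arcs.

## 3 Limit geometries

Fix $\beta\in(0,2)$. Let $\psi(r)$ be smooth, equal to $1$ for $r\le1$ and to $0$ for $r\ge2$. Put $\chi=1-\psi$, $\psi_\delta=\psi(\cdot/\delta)$ and $\chi_\delta=1-\psi_\delta$.

### 3.1 Outer limit geometry

For $\gamma\in\mathbb R$, let $\mathrm V_\gamma$ be the completion of $\mathscr C_0^\infty(\Omega)$ for the norm $\|r^\gamma\nabla v\|_\Omega$. By the Poincaré inequality on arcs, which we use freely, this is the space $\mathring{\mathrm V}^1_\gamma(\Omega)$ of [6]. Sources belong to $\mathrm V_\beta^*\subset \mathrm H^{-1}$, whose norm is denoted $\|\cdot\|_*$.

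For $\kappa\in I_c$, define $\mu>0$ by
$$\cosh\frac{\pi\mu}2=\frac{1-\kappa}{2(1+\kappa)} .$$
Then $\mu'<0$, and $\mu\to0$ as $\kappa\to-1/3$. The functions $S^\pm=r^{\pm i\mu}\phi(\theta)$, where
$$\phi(\theta)=\frac{\sinh(\mu\theta)}{\sinh(\mu\pi/4)}\ \text{ on }[0,\pi/4],\qquad \phi(\theta)=\frac{\sinh(\mu(\pi-\theta))}{\sinh(3\mu\pi/4)}\ \text{ on }[\pi/4,\pi],$$
solve the homogeneous problem in the infinite corner. They are holomorphic in $\kappa$ near $I_c$.

We use the following result ([4, Th. 4.4], [6, Prop. 3.1]): *for $\kappa\in I_c$, the map*
$$\mathbb C\times \mathrm V_{-\beta}\ni(c,\tilde v)\longmapsto A^0(c\,\psi S^++\tilde v)\in \mathrm V_\beta^*\tag{3}$$
*is Fredholm of index zero.* Let $\mathcal T$ be the set of $\kappa\in I_c$ for which it is not injective. Assumption 1 of [6] is the condition $\kappa\notin\mathcal T$. When (3) is invertible, we write the solution with source $f$ as
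$$u^+=R^+f=c^+(f)\,\psi S^++\tilde u .$$

**Lemma 3.1.** *The set $\mathcal T$ has no accumulation point in $I_c$. Near any $\kappa_0\in I_c\setminus\mathcal T$, the maps $f\mapsto(c^+(f),\tilde u)$ are holomorphic in $\kappa$, the operator $R^+$ is symmetric, and $R^+=(A^0)^{-1}$ for $\mathrm{Im}\,\kappa>0$.*

**Proof:** Near a point of $I_c$, (3) is a holomorphic family of Fredholm operators of index zero. For small $\mathrm{Im}\,\kappa>0$ we have $0<\mathrm{Re}(i\mu)<\beta$, so that $\psi S^+\in \mathrm H^1_0\setminus \mathrm V_{-\beta}$. By (2), the map (3) is then injective and $R^+=(A^0)^{-1}$. The analytic Fredholm theorem gives the first two assertions, and symmetry extends by analytic continuation. $\square$

Let $\kappa\in I_c\setminus\mathcal T$. The incoming solution is $u^-=R^-f:=\overline{R^+\bar f}$. The function
$$\zeta:=\psi S^--R^+A^0(\psi S^-)=\psi S^-+c_\zeta\,\psi S^++\tilde\zeta,\qquad\tilde\zeta\in \mathrm V_{-\beta},$$
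solves the homogeneous problem. Incoming solutions are unique, so $c_\zeta\ne0$, and
$$R^+f-R^-f=c_\zeta^{-1}c^+(f)\,\zeta,\qquad c^+(f)=k\,\langle f,\zeta\rangle\quad\text{with }k\ne0.\tag{4}$$
The first identity holds because the difference of its two sides is an incoming homogeneous solution. The second follows from the first, the symmetry of $R^\pm$, and $c^+(A^0(\psi S^+))=1$. This last relation also shows that $\zeta\not\equiv0$ in $\{1<r<2\}$.

Now fix $\kappa_0\in I_c\setminus\mathcal T$. Choose a real $g\in\mathscr C_0^\infty(\Omega\cap\{1<r<2\})$ with $c^+(g)\ne0$ at $\kappa_0$, and set
$$m^+(\kappa)=-\langle g,R^+g\rangle,\qquad m^-(\kappa)=\overline{m^+(\bar\kappa)}.$$
By (2), $\mathrm{Im}\,m^+\ge0$ for $\mathrm{Im}\,\kappa>0$. By (4), $m^+(\kappa_0)\ne m^-(\kappa_0)$. Hence $\mathrm{Im}\,m^+(\kappa_0)>0$.

We can therefore fix a small closed disk $\mathbb D$, of centre $\kappa_0$ and radius $\eta$, near which Lemma 3.1 applies and on which, for some $c>0$,
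$$c^+(g)\ne0,\qquad \pm\mathrm{Im}\,m^\pm\ge c,\qquad|\mathrm{Im}\,\mu|\le\beta/2,\qquad \mathrm{Re}(i\mu)\ge c\,\mathrm{Im}\,\kappa\ \text{ if }\mathrm{Im}\,\kappa\ge0 .$$
Put $J=[\kappa_0-\eta/4,\kappa_0+\eta/4]$. Unless stated otherwise, constants depend only on $\Omega,\beta,g,\mathbb D$. They never depend on the rounding.

### 3.2 Inner limit geometry

The inner problem is needed only for the estimates at fixed contrast. The *profile* of a rounding is the function $\sigma^\infty$ on the upper half-plane $\Xi$ which equals $\sigma^\delta(\delta\xi)$ for $|\xi|<1$, and the coefficient of the infinite corner for $|\xi|\ge1$. Let $\mathcal V_\gamma$ be the completion of $\mathscr C_0^\infty(\Xi)$ for the norm $\|(1+|\xi|)^\gamma\nabla V\|_{\mathrm L^2(\Xi)}$.

The profile is *$N$-stable* at $\kappa\in J$ if
$$\mathbb C\times\mathcal V_\beta\ni(c,\tilde V)\longmapsto-\mathrm{div}\big(\sigma^\infty\nabla(c\,\chi S^-+\tilde V)\big)\in\mathcal V_{-\beta}^*$$
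has an inverse of norm at most $N$. Assumption 2 of [6] says that the fixed profile used there is $N$-stable for some $N$. An $N$-stable profile has a homogeneous solution
$$Z=\chi S^++C_z\,\chi S^-+\tilde Z,\qquad |C_z|+\|\tilde Z\|_{\mathcal V_\beta}\le CN .$$
We then set $s_0=c_\zeta C_z\delta^{2i\mu}$. For self-similar roundings, this is the number $(\delta/\delta_\star)^{2i\mu}$ of [6].

## 4 Asymptotic description of the solution

### 4.1 The phase of a rounding

For an arbitrary rounding, define
$$m^\delta=-\langle g,R^\delta g\rangle,\qquad s=\frac{m^\delta-m^+}{m^\delta-m^-}.$$
The function $m^\delta$ is meromorphic near $\mathbb D$. It is real on the real axis and has nonnegative imaginary part above it. So $|m^\delta-m^-|\ge c$ on $\mathbb D_+=\mathbb D\cap\{\mathrm{Im}\,\kappa\ge0\}$.

It follows that $s$ is holomorphic near $\mathbb D_+$, that $|s|=1$ on the real diameter, and that $s=1$ exactly at the poles of $m^\delta$. On $J$ we write $s=e^{i\Phi}$ with $\Phi$ real analytic, and we have
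$$|1-s|^{-1}\asymp|m^\delta-m^-|\asymp1+|m^\delta|.\tag{5}$$

**Proposition 4.1.** *There are $\delta_0,C>0$ such that every rounding of size $\delta\le\delta_0$ satisfies*
$$\Phi'(\kappa)\ge2|\mu'(\kappa)|\,|\ln\delta|-C\qquad\text{on }J.\tag{6}$$
*Moreover, for every interval $J'\subset J$ and every arc $Q$ of the unit circle,*
$$\Big|\,\big|\{\kappa\in J':s(\kappa)\in Q\}\big|-\frac{|J'|\,|Q|}{2\pi}\Big|\le\frac C{|\ln\delta|}.\tag{7}$$
*The interval $J'$ contains at least $\pi^{-1}|\mu(J')|\,|\ln\delta|-C$ resonant contrasts.*

**Proof:** Let $\kappa\in\mathbb D_+$ with $y=\mathrm{Im}\,\kappa>0$. Put $v=R^+g\in\mathrm H^1_0$ and $h=(A^0-A^\delta)v$. Then $R^\delta g=v+R^\delta h$, and by symmetry
$$m^\delta-m^+=-\langle h,v\rangle-\langle h,R^\delta h\rangle .$$
Since $\sigma^0=\sigma^\delta$ outside $D_\delta$, (2) gives $|m^\delta-m^+|\le Cy^{-1}\|\nabla v\|^2_{D_\delta}$. The decomposition of $v$ gives
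$$\|\nabla v\|^2_{D_\delta}\le C\Big(\frac{\delta^{2\mathrm{Re}(i\mu)}}{\mathrm{Re}(i\mu)}+\delta^{2\beta}\Big)\le \frac Cy\,|\delta^{2i\mu}|.$$
Thus $\Theta=\delta^{-2i\mu}s$ satisfies $|\Theta|\le Cy^{-2}$ in $\mathbb D_+$, and $|\Theta|=1$ on the diameter.

The subharmonic function $\ln|\Theta|$ is bounded by the Poisson integral of its boundary values. On the semicircle, these have the integrable majorant $\ln(Cy^{-2})$. By odd reflection, the Poisson kernel of the half-disk at a point of the semicircle is $O(\mathrm{Im}\,\kappa)$ for $|\kappa-\kappa_0|\le\eta/2$. Therefore
$$|s(\kappa)|\le e^{C\,\mathrm{Im}\,\kappa}\,\delta^{2\mathrm{Re}(i\mu(\kappa))},\qquad\kappa\in\mathbb D_+,\quad|\kappa-\kappa_0|\le\eta/2.\tag{8}$$
Both sides equal $1$ on $J$. There, $\partial_y\ln|s|=-\Phi'$ and $\partial_y\mathrm{Re}(i\mu)=|\mu'|$. This proves (6). Integrating (6) and counting the points where $s=1$ proves the last assertion.

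For small $\delta$, (8) gives $|s|\le e^{-cy|\ln\delta|}$. Cauchy's theorem on the rectangle with base $J'$ and height $\eta/4$ then yields
$$\Big|\int_{J'}s^n\,d\kappa\Big|\le\frac C{n|\ln\delta|},\qquad n\ge1 .$$
Negative powers follow by conjugation. The Fourier series of the indicator of $Q$ has coefficients of modulus at most $1/(\pi|n|)$ for $n\neq0$, and converges boundedly off the ends of $Q$. By (6), $s$ takes these two values finitely often. Termwise integration gives (7). $\square$

### 4.2 An exact formula for the remainder

For $\kappa\in J$ with $s\ne1$, our approximation of $u^\delta$ is
$$\hat u^\delta=\frac{u^+-s\,u^-}{1-s}=u^++\frac s{1-s}\,\frac{c^+(f)}{c_\zeta}\,\zeta .\tag{9}$$
For non-resonant $\kappa$, set $\mathcal Rf=u^\delta-\hat u^\delta$. The operator $\mathcal R:\mathrm V_\beta^*\to \mathrm V_\beta$ is symmetric. The definition of $s$ means precisely that $\langle g,\mathcal Rg\rangle=0$.

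We split off the part of the source which excites the singularity. Set
$$\gamma(f)=\frac{c^+(f)}{c^+(g)},\qquad Pf=f-\gamma(f)g,\qquad Ef=(A^0-A^\delta)R^+Pf .$$
These operators are holomorphic near $\mathbb D$. Since $R^+Pf\in \mathrm V_{-\beta}$, we have $\|\nabla R^+Pf\|_{D_\delta}\le C\delta^\beta\|f\|_*$. Hence
$$|\langle Ef,v\rangle|\le C\delta^\beta\|f\|_*\|\nabla v\|_{D_\delta}.\tag{10}$$

**Lemma 4.1.** *For non-resonant $\kappa\in J$ and $f,f'\in \mathrm V_\beta^*$,*
$$\langle f',\mathcal Rf\rangle=\langle Ef,R^+Pf'\rangle+\langle Ef',R^\delta Ef\rangle+\gamma(f')\langle g,R^\delta Ef\rangle+\gamma(f)\langle Ef',R^\delta g\rangle.\tag{11}$$
*The first term is bounded by $C\delta^{2\beta}\|f\|_*\|f'\|_*$.*

**Proof:** We have $R^\delta Pf=R^+Pf+R^\delta Ef$, and $R^-Pf=R^+Pf$ by (4). So $\mathcal RPf=R^\delta Ef$. Decompose $f=Pf+\gamma(f)g$, and $f'$ in the same way. By symmetry and $\langle g,\mathcal Rg\rangle=0$,
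$$\langle f',\mathcal Rf\rangle=\langle f',R^\delta Ef\rangle+\gamma(f)\langle g,R^\delta Ef'\rangle .$$
In the first term, substitute $R^\delta f'=R^+Pf'+R^\delta Ef'+\gamma(f')R^\delta g$. This gives (11). The bound follows from (10). $\square$

## 5 Norm estimates of the resolvent

### 5.1 An estimate for all roundings

The norm of $R^\delta$ cannot be controlled uniformly in the rounding. The terms of (11) can, if the contrast is allowed to vary.

**Lemma 5.1.** *Let $\mathcal H$ be a Hilbert space. Let $B(\kappa):\mathrm H_0^1\to\mathcal H$ and $h(\kappa)\in \mathrm H^{-1}$ be holomorphic near $\mathbb D$, with $\|B\|_{\rm HS}\le b$ (Hilbert–Schmidt norm) and $\|h\|\le1$ on $\mathbb D$. Then, for all $t>0$,*
$$\big|\{\kappa\in J:\|BR^\delta h\|>t\}\big|\le Cb/t .$$

**Proof:** Assume first that $B$ and $h$ are constant. Let $\Pi$ be the spectral measure of $T$. For a finite Borel partition $(e_j)$ of $\mathbb R$,
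$$\sum_j\|B\Pi(e_j)h\|\le\sum_j\|B\Pi(e_j)\|_{\rm HS}\|\Pi(e_j)h\|\le b .$$
So $B(z-T)^{-1}h$ is the Hilbert transform of an $\mathcal H$-valued measure of total variation at most $b$.

The Hilbert transform is of weak type $(1,1)$ for functions with values in a Hilbert space [11, Ch. II, §5]. Mollifying the measure and applying Fatou's lemma gives the same bound for the measure, at points outside its support. We conclude with (2), since $\kappa\mapsto z$ is bi-Lipschitz on $J$.

In general, expand $B$ and $h$ in powers of $(\kappa-\kappa_0)/\eta$. By Cauchy's formula, the coefficients satisfy $\|B_j\|_{\rm HS}\le b$ and $\|h_l\|\le1$. On $J$,
$$\|BR^\delta h\|\le\sum_{j,l\ge0}4^{-j-l}\|B_jR^\delta h_l\|.$$
If the left side exceeds $t$, then $\|B_jR^\delta h_l\|>2^{j+l}t/4$ for some $j,l$. Summing the measures of these sets ends the proof. $\square$

**Lemma 5.2.** *Let $0<\rho\le1$, $\delta\le\rho/2$ and $\kappa\in\mathbb D$. The map $G\mapsto E(-\mathrm{div}\,G)$, from $\mathrm L^2(\Omega\setminus D_\rho)^2$ to $\mathrm H^{-1}$, has Hilbert–Schmidt norm at most $C_\rho\delta^\beta$.*

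**Proof:** The function $v=R^+P(-\mathrm{div}\,G)$ solves the homogeneous equation in $\Omega\cap D_\rho$, and $\|v\|_{\mathrm V_{-\beta}}\le C_\rho\|G\|$.

Near a point of the straight interface, let $v_\pm$ be the restrictions of $v$ and let $v_-^*$ be the mirror image of $v_-$. The harmonic functions $v_+-v_-^*$ and $v_++\kappa v_-^*$ have zero Dirichlet and zero Neumann data respectively. They extend by reflection, and they determine $v_\pm$ because $\kappa\ne-1$. Near $\partial\Omega$ we use odd reflection. Interior estimates for harmonic functions therefore give, for almost every $x$ with $|x|<\rho/2$,
$$|\nabla v(x)|\le C|x|^{-1}\|\nabla v\|_{\{|x|/2<r<2|x|\}}\le C_\rho|x|^{\beta-1}\|G\| .$$
By Parseval's identity, the squared Hilbert–Schmidt norm of $G\mapsto\nabla v|_{D_\delta}$ is at most $C_\rho\int_{D_\delta}|x|^{2\beta-2}dx=C'_\rho\delta^{2\beta}$. Finally, $E(-\mathrm{div}\,G)$ is obtained from $\nabla v|_{D_\delta}$ by a uniformly bounded operator. $\square$

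### 5.2 An estimate at fixed contrast

Put $\omega=(\Omega\cap D_{2\delta})\cup(\Omega\setminus D_1)$ and $[\![u]\!]=\|\nabla u\|_\omega$. Let $[\![F]\!]'$ be the least $M\in[0,\infty]$ such that $|\langle F,v\rangle|\le M[\![v]\!]$ for all $v\in \mathrm H^1_0$.

**Proposition 5.1.** *For every $N$ there are $\delta_N,C_N>0$ with the following property. Let $\delta\le\delta_N$, and let the profile be $N$-stable at $\kappa\in J$. Then*
$$[\![u]\!]+|\ln\delta|^{-1/2}\|\nabla u\|_\Omega\le C_N\big([\![A^\delta u]\!]'+|\langle g,u\rangle|\big),\qquad u\in \mathrm H^1_0.\tag{12}$$
*The contrast $\kappa$ is resonant if and only if $s=1$. If $s\ne1$,*
$$[\![R^\delta F]\!]+|\ln\delta|^{-1/2}\|\nabla R^\delta F\|_\Omega\le C_N\,[\![F]\!]'/|1-s|.\tag{13}$$

**Proof:** Put $F=A^\delta u$, $M=[\![F]\!]'$, $X_1=\|\nabla u\|_{D_{2\delta}}$ and $X_2=\|\nabla u\|_{\Omega\setminus D_1}$. We may assume $M<\infty$. By the Riesz theorem, $F=F_1+F_2$, where $F_1$ and $F_2$ are divergences of fields of norm at most $M$, supported in the inner and outer parts of $\omega$ respectively.

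*Inner estimate.* Let $G\in \mathrm L^2(\Xi\cap D_2)^2$ have norm $1$. Let $V$ solve the inner problem with source $-\mathrm{div}\,G$, and put $v=V(\cdot/\delta)$. Then $[\![\psi v]\!]+\|\nabla v\|_{\{1<r<2\}}\le CN$. Testing the inner problem with $U=(\psi u)(\delta\,\cdot)$ gives
$$\int_\Xi G\cdot\nabla U=\langle F,\psi v\rangle+\int_\Omega\sigma^\delta\nabla\psi\cdot(u\nabla v-v\nabla u).$$
Taking the supremum over $G$, we get
$$X_1\le CN(M+X_2).\tag{14}$$

*Outer estimate.* Let $f'\in \mathrm V_\beta^*$ and $v=R^+f'$. In the same way,
$$\langle f',\chi_\delta u\rangle=\langle F_2,v\rangle+\ell(v),\qquad \ell(v)=\langle F_1,\chi_\delta v\rangle+\int_\Omega\sigma^0\nabla\chi_\delta\cdot(u\nabla v-v\nabla u).$$
Here $|\ell(v)|\le C(M+X_1)\|\nabla v\|_{\{\delta<r<2\delta\}}$. By (4),
$$\ell(v)=k\,\ell(S^+)\langle f',\zeta\rangle+O\big(\delta^\beta(M+X_1)\|f'\|_*\big).$$
Since $f'$ is arbitrary and $R^+$ is symmetric, we obtain, with $b=k\,\ell(S^+)$,
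$$\chi_\delta u=R^+F_2+b\,\zeta+w,\qquad\|w\|_{\mathrm V_\beta}\le C\delta^\beta(M+X_1).\tag{15}$$
Pair (15) with $g$ and use $|\langle g,\zeta\rangle|\ge c$. This bounds $|b|$, and then $X_2$, by $C(M+|\langle g,u\rangle|+\delta^\beta X_1)$. For small $\delta$, (14) then bounds $X_1$, $X_2$ and $|b|$ by the right side of (12).

On $\{r>\delta\}$, the gradients of $R^+F_2$, $\zeta$ and $w$ have norms at most $CM|\ln\delta|^{1/2}$, $C|\ln\delta|^{1/2}$ and $C(M+X_1)$. This proves (12).

By (12), a nonzero element of $\mathrm{Ker}\,A^\delta$ is never orthogonal to $g$. By the spectral theorem, $\kappa$ is therefore resonant exactly when it is a pole of $m^\delta$, that is, when $s=1$.

If $s\ne1$, (12) and (5) give $[\![R^\delta g]\!]\le C_N/|1-s|$. Hence
$$|\langle g,R^\delta F\rangle|=|\langle F,R^\delta g\rangle|\le C_N[\![F]\!]'/|1-s|,$$
and (13) follows from (12). $\square$

## 6 First order asymptotics

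### 6.1 Construction of the expansion

For an $N$-stable profile, (9) can be completed by a boundary layer. Set
$$W_{\rm out}=u^+-s_0u^-,\qquad W_{\rm in}=c^+(f)\,\delta^{i\mu}Z(\cdot/\delta),\qquad \mathfrak m=c^+(f)\big(S^++C_z\delta^{2i\mu}S^-\big),$$
$$w^\delta=\chi_\delta W_{\rm out}+\psi W_{\rm in}-\chi_\delta\psi\,\mathfrak m\ \in \mathrm H^1_0(\Omega).$$
When $s_0\ne1$, the function $\check u^\delta=w^\delta/(1-s_0)$ is the composite expansion of [6, §6.1].

### 6.2 Error estimate

**Theorem 6.1.** *Let $\beta\in(0,2)$, let $\kappa_0\in I_c\setminus\mathcal T$, and let $J$ be the interval of §3.1.*

*(a) For every $\rho\in(0,1]$ there is $C_\rho$ such that, for every rounding of size $\delta\le\rho/2$, every $f\in \mathrm V_\beta^*$ and every $t>0$,*
$$\Big|\Big\{\kappa\in J:\ \|\nabla(u^\delta-\hat u^\delta)\|_{\Omega\setminus D_\rho}>t\,\delta^\beta\|f\|_*\Big\}\Big|\le\frac{C_\rho}t.\tag{16}$$
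*For $\delta\le\delta_0$, the number $s$ in (9) obeys (6) and (7).*

*(b) Suppose that the profile is $N$-stable at $\kappa\in J$ and that $\delta\le\delta_N$. Then $|s-s_0|\le C_N\delta^\beta$, and (1) is well-posed if and only if $s\ne1$. In that case*
$$\|r^\beta\nabla(u^\delta-\hat u^\delta)\|_\Omega\le\frac{C_N\,\delta^\beta}{|1-s|}\,\|f\|_*,\tag{17}$$
*and, if also $s_0\ne1$,*
$$\|\nabla(u^\delta-\check u^\delta)\|_\Omega\le\frac{C_N\,\delta^\beta|\ln\delta|^{1/2}}{|1-s|\,|1-s_0|}\,\|f\|_*.\tag{18}$$

**Proof:** (a) We may assume $\|f\|_*=1$. Take $f'=-\mathrm{div}\,G$ in (11), with $G$ in the unit ball of $\mathrm L^2(\Omega\setminus D_\rho)^2$. Let $B$ be the transpose of the operator of Lemma 5.2. The supremum over $G$ gives
$$\|\nabla\mathcal Rf\|_{\Omega\setminus D_\rho}\le C_\rho\Big(\delta^{2\beta}+\|BR^\delta Ef\|+|\langle g,R^\delta Ef\rangle|+\|BR^\delta g\|\Big).$$
We have $\|B\|_{\rm HS}\le C_\rho\delta^\beta$, and $\|Ef\|_{\mathrm H^{-1}}\le C\delta^\beta$ by (10). Lemma 5.1 applies to each of the last three terms. This proves (16) for $t$ larger than a constant. For smaller $t$, (16) holds because $J$ is bounded.

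(b) By (10), $[\![Ef]\!]'\le C\delta^\beta\|f\|_*$, and $[\![g]\!]'\le C$. So (13) bounds each term of (11) by $C_N\delta^\beta\|f\|_*\|f'\|_*/|1-s|$. This is (17).

Next put $\tilde W_{\rm out}=W_{\rm out}-\psi\mathfrak m$ and $\tilde W_{\rm in}=W_{\rm in}-\chi_\delta\mathfrak m$. By (4) and the definition of $s_0$, their oscillating parts cancel, and
$$\|\tilde W_{\rm out}\|_{\mathrm V_{-\beta}}\le C_N\|f\|_*,\qquad\|\nabla\tilde W_{\rm in}\|_{\{1<r<2\}}\le C_N\delta^\beta\|f\|_* .$$
We have $w^\delta=W_{\rm in}+\chi_\delta\tilde W_{\rm out}$ in $D_1$, and $w^\delta=W_{\rm out}+\psi\tilde W_{\rm in}$ outside $D_{2\delta}$. Therefore
$$F:=A^\delta w^\delta-(1-s_0)f=-(1-s_0)\psi_\delta f+[A^0,\chi_\delta]\tilde W_{\rm out}+[A^0,\psi]\tilde W_{\rm in}.$$
Since $\|\psi_\delta v\|_{\mathrm V_\beta}\le C\delta^\beta\|\nabla v\|_{D_{2\delta}}$, we obtain $[\![F]\!]'\le C_N\delta^\beta\|f\|_*$. Now $u^\delta-\check u^\delta=-R^\delta F/(1-s_0)$, and (13) gives (18).

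To compare $s$ and $s_0$, take $f=g$. On the one hand,
$$\langle g,w^\delta\rangle=-m^++s_0m^-+O(\delta^\beta).$$
On the other hand, if $s\ne1$, (13) and (5) give
$$\langle g,w^\delta\rangle=-(1-s_0)m^\delta+\langle F,R^\delta g\rangle=-(1-s_0)m^\delta+O\big(\delta^\beta(1+|m^\delta|)\big).$$
Subtracting and dividing by $m^\delta-m^-$, we find $s-s_0=O(\delta^\beta)$.

If $s=1$, take $v\in\mathrm{Ker}\,A^\delta$ with $\langle g,v\rangle=1$. Then $[\![v]\!]\le C_N$ by (12), and $0=\langle A^\delta w^\delta,v\rangle=1-s_0+O(\delta^\beta)$. $\square$

**Remark 6.1.** In [6, Th. 6.1] the profile is fixed and $|1-s_0|$ is bounded below. Then (18) gives the error $\delta^\beta|\ln\delta|^{1/2}$ in place of $\delta^{\beta-\varepsilon}$. Estimate (17) holds at every small $\delta$ for which (1) is well-posed.

**Remark 6.2.** *The bounds (6), (7) and (17) are sharp.* Take a fixed profile which is stable at $\kappa_0$, hence near $\kappa_0$.

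By (b), $\Phi=2\mu\ln\delta+O(1)$ near $\kappa_0$, so the factor $2|\mu'|$ in (6) cannot be increased. Also by (b), $s$ stays in a half-circle on intervals of length $c/|\ln\delta|$, so the order of (7) is attained.

For (17), there is $V=\vartheta(r)\phi(\theta)$, with $\vartheta\in\mathscr C_0^\infty(0,\infty)$, such that $\int_\Xi\sigma^0\nabla V\cdot\nabla Z\ne0$. Otherwise $q(r)=\int_0^\pi\sigma^0Z\phi\,d\theta$ would solve $(r\partial_r)^2q+\mu^2q=0$. As $q\in \mathrm L^2(dr/r)$ near $0$, it would vanish. This contradicts the behaviour of $Z$ at infinity, because $\int_0^\pi\sigma^0\phi^2>0$ [4, Lemma A.2].

Put $v=V(\cdot/\delta)$ and $f=A^0v$. Then $\hat u^\delta=v$, $\|f\|_*\le C\delta^{-\beta}$ and $\langle g,\mathcal Rf\rangle=\langle A^0v,R^\delta g\rangle$. Apply (18) to the source $g$. When $|1-s_0|\ge c$, it shows that $|\langle g,\mathcal Rf\rangle|\ge c'>0$ for small $\delta$. So the exponent $\beta$ cannot be improved.

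**Remark 6.3.** For $\kappa\in(-\infty,-1)\cup(-1/3,0)$, the operator $A^0$ is Fredholm of index zero [3], hence invertible off a discrete set. Near a point of invertibility, it is also invertible from $\mathrm V_{-\beta}$ to $\mathrm V_\beta^*$ for small $\beta$. Indeed, conjugation by $r^\beta$ perturbs its form by $O(\beta)$.

The proof of (a) then applies with $R^\pm=(A^0)^{-1}$, $P=\mathrm{Id}$ and $\gamma=0$. It gives (16) with $\hat u^\delta=(A^0)^{-1}f$. Thus, outside $[-1,-1/3]$, arbitrary roundings converge away from $O$, in measure with respect to $\kappa$.

## 7 The instability phenomenon

In this section, *convergence away from $O$* means convergence in $\mathrm H^1(\Omega\setminus D_\rho)$ for every $\rho>0$.

### 7.1 Arbitrary sequences of roundings

**Theorem 7.1.** *Take any sequence of roundings with sizes $\delta_n\to0$, and let $f\in \mathrm V_\beta^*$. For almost every $\kappa\in I_c$, all the solutions $u^{\delta_n}$ exist, and each element of*
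$$\mathscr C=\Big\{\frac{u^+-s\,u^-}{1-s}:\ |s|=1,\ s\ne1\Big\}$$
*is the limit, away from $O$, of a subsequence. At such a $\kappa$, if $c^+(f)\ne0$, then $\limsup\|u^{\delta_n}\|_U=\infty$ for every nonempty open set $U\subset\Omega$. If $\sum\delta_n^\beta<\infty$, then for almost every $\kappa$ there is no limit point outside $\mathscr C$.*

**Proof:** The resonant contrasts and $\mathcal T$ are countable, so it suffices to work in one interval $J$. Fix an arc $Q$, numbers $\rho,\varepsilon>0$ and an integer $n_0$. Let $Y$ be the set of $\kappa\in J$ such that, for all $n\ge n_0$, either $s_n(\kappa)\notin Q$ or $\|\nabla(u^{\delta_n}-\hat u^{\delta_n})\|_{\Omega\setminus D_\rho}>\varepsilon$.

By (16), $|Y\cap\{s_n\in Q\}|\to0$. By (7), after approximating $Y$ by finite unions of intervals, the same quantity tends to $|Y||Q|/(2\pi)$. So $|Y|=0$. Letting $Q,\rho,\varepsilon,n_0$ run through countable families proves the first assertion.

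By unique continuation, $\zeta$ does not vanish identically on $U$. Letting $s\to1$ in (9) proves the second assertion. The last one follows from (16) and the Borel–Cantelli lemma. $\square$

For real $f$, (9) reads $\hat u^\delta=\mathrm{Re}\,u^+-\cot(\Phi/2)\,\mathrm{Im}\,u^+$. If $\kappa$ is drawn uniformly in a subinterval of $J$, (7) shows that the coefficient $-\cot(\Phi/2)$ converges in law to a standard Cauchy variable, whatever the roundings.

### 7.2 Continuous families of roundings

A family of roundings indexed by the size $\delta\in(0,\delta_1]$ is *continuous* if the following holds for every $\delta'$. For $\delta$ near $\delta'$, there is a bi-Lipschitz map $\Psi_\delta$ of $\Omega$ onto itself which sends $\Omega_\pm^{\delta'}$ to $\Omega_\pm^\delta$, and $\Psi_\delta\to\mathrm{Id}$ in $\mathrm W^{1,\infty}$ as $\delta\to\delta'$. Self-similar families are continuous, as one sees with radial maps.

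The next result needs neither Assumption 1 nor Assumption 2.

**Theorem 7.2.** *For every continuous family and every $\kappa\in I_c$,*
$$\liminf_{\delta\to0}\ \frac1{|\ln\delta|}\sum_{\delta\le\delta'\le\delta_1}\dim\mathrm{Ker}\,A^{\delta'}\ \ge\ \frac{\mu(\kappa)}\pi .\tag{19}$$
*There is a sequence $\delta_n\to0$ such that, for all $f\in \mathrm V_\beta^*$ outside a countable union of closed hyperplanes, Problem (1) has no solution at any $\delta_n$. For these $f$ and every nonempty open $U\subset\Omega$, $\|u^\delta\|_U\to\infty$ as $\delta\to\delta_n$ through values where a solution $u^\delta$ exists.*

The right side of (19) is exactly the density, in the variable $\ln\delta$, of the progression excluded in [6].

**Proof:** Let $H_0$ be the orthogonal complement in $\mathrm H^1_0(\Omega)$ of $\mathrm H^1_0(\Omega_+^\delta)\oplus \mathrm H^1_0(\Omega_-^\delta)$. It is invariant under $T$ and contains all eigenvectors with eigenvalue in $(0,1)$. Its elements minimize the Dirichlet energy on each side, given their trace on the interface.

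Comparison with an extension of $u|_{\Omega_+^\delta}$ gives, for $u\in H_0$,
$$\|\nabla u\|^2_\Omega\le C_\delta\big(\|\nabla u\|^2_{\Omega^\delta_+}+\|u\|_\Omega^2\big),$$
with a constant depending on the rounding. So $1$ is not in the essential spectrum of $T|_{H_0}$. Nor is any point of $(1/2,1)$, by the Fredholm property.

Let $t_1(\delta)\ge t_2(\delta)\ge\cdots$ be the max–min values of $T|_{H_0}$. Those above $1/2$ are eigenvalues, and the number $\mathcal N(\delta)$ of those above $z=1/(1-\kappa)$ is finite. Composition with $\Psi_\delta$ changes the minimal energies of a trace by factors $1+o(1)$. Hence each $t_j$ is continuous. By the intermediate value theorem, the sum in (19) is at least $\mathcal N(\delta)-\mathcal N(\delta_1)$.

Given $\varepsilon>0$, choose finitely many disjoint intervals $J'\subset(\kappa,-1/3)$, each contained in an interval $J$ of §3.1, with $\sum|\mu(J')|\ge\mu(\kappa)-\varepsilon$. Each resonant contrast in these intervals gives an eigenvalue above $z$. By Proposition 4.1,
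$$\mathcal N(\delta)\ge\pi^{-1}(\mu(\kappa)-\varepsilon)|\ln\delta|-C_\varepsilon .$$
This proves (19).

Since $\delta_1$ may be decreased, there are $\delta_n\to0$ and nonzero $v_n\in\mathrm{Ker}\,A^{\delta_n}$. Suppose that $\langle f,v_n\rangle\ne0$ for all $n$. Then (1) has no solution at $\delta_n$.

Let $\delta\to\delta_n$. A subsequence of $u^\delta$ bounded in $\mathrm H^1_0$ would yield a solution at $\delta_n$, so $\|\nabla u^\delta\|_\Omega\to\infty$. The operators $A^\delta$, pulled back by $\Psi_\delta$, converge in norm to the Fredholm operator $A^{\delta_n}$. Hence every subsequence of $u^\delta/\|\nabla u^\delta\|_\Omega$ has a further subsequence converging in $\mathrm L^2$ to a nonzero element of $\mathrm{Ker}\,A^{\delta_n}$. By unique continuation, this element does not vanish identically on $U$. $\square$

### 7.3 The exceptional contrasts cannot be removed

One might hope that (9) holds at each fixed contrast for all roundings. The next theorem shows that it does not: at a fixed contrast, the only constraint on a real limit is the equation itself.

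Its hypothesis on $\kappa$ holds outside a countable set, as one sees by fixing one sequence of roundings. By Theorem 6.1(b), it also holds under the assumptions of [6].

**Theorem 7.3.** *Let $\kappa\in I_c\setminus\mathcal T$ be non-resonant for some roundings of arbitrarily small size. Let $f\in\mathrm H^{-1}$ be real and vanish near $O$, with $c^+(f)\ne0$. Let $u$ be any real solution of $-\mathrm{div}(\sigma^0\nabla u)=f$ in $\Omega$ such that $\chi_\rho u\in \mathrm H^1_0(\Omega)$ for all $\rho>0$. Then there are non-resonant roundings, with sizes $\delta_n\to0$, such that $u^{\delta_n}\to u$ away from $O$.*

**Proof:** Take a non-resonant rounding of size $\delta$, so small that $f=0$ in $D_{3\delta}$. Let $u_b$ be its solution and $\mathcal G$ its Green function. It suffices to approximate $u$ in $\mathrm H^1(\Omega\setminus D_{3\delta})$ by modifying this rounding inside a disk $B\Subset\Omega_+^\delta\cap D_\delta$. On $B\times B$ we have $\mathcal G=-\frac1{2\pi}\ln|x-y|+\mathcal G_{\rm reg}$, with $\mathcal G_{\rm reg}$ smooth.

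*Step 1: approximation by dipoles.* Let $G\in \mathrm L^2(\Omega\setminus D_{3\delta})^2$ be orthogonal to the gradients of all the fields $e\cdot\nabla_y\mathcal G(\cdot,y)$, with $y\in B$ and $e\in\mathbb R^2$. Then $v=R^\delta(-\mathrm{div}\,G)$ is constant in $B$. By unique continuation and the boundary condition, $v=0$ in $\Omega\cap D_{3\delta}$.

For $w=\chi_\delta(u-u_b)$, the source $A^\delta w$ is supported in $\{\delta\le r\le2\delta\}$. Hence $\int G\cdot\nabla w=\langle A^\delta w,v\rangle=0$. So $u$ can be approximated outside $D_{3\delta}$ by finite sums
$$u_b-\sum_{j}p_j\,e_j\cdot\nabla_y\mathcal G(\cdot,y_j),\tag{20}$$
with distinct $y_j\in B$, unit vectors $e_j$ and real $p_j\ne0$.

The function $u_b$ is not constant in $B$. Otherwise it would vanish in $D_{3\delta}$, and we would have $R^+f=u_b$ and $c^+(f)=0$. Moving $y_j$ and $e_j$ slightly, we may thus assume that $b_j:=e_j\cdot\nabla u_b(y_j)\ne0$.

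*Step 2: choice of parameters.* Let $h_{ij}=(e_i\cdot\nabla_x)(e_j\cdot\nabla_y)\mathcal G(y_i,y_j)$, with $\mathcal G_{\rm reg}$ in place of $\mathcal G$ when $i=j$. Put $\tau_i=(b_i-(hp)_i)/p_i$, so that
$$(\mathrm{diag}\,\tau+h)\,p=b .$$
The determinant of $\mathrm{diag}\,\tau+h$ is a rational function of $p$. It is not identically zero, since all $|\tau_i|\to\infty$ when $p=t(1,\dots,1)$ and $t\to0$. After a small change of $p$, the matrix is invertible.

*Step 3: resonant ellipses.* Let $\mathcal E$ be an ellipse with normal $\nu$ and semi-axes $q<1$ and $1$, the first along $e$. Let $\mathcal K^*$ be its Neumann–Poincaré operator. On densities of mean zero, the eigenvalues of $\mathcal K^*$ are $\pm\frac12\big(\frac{1-q}{1+q}\big)^n$, $n\ge1$, and they are simple [2]. The eigenvalue $\frac{q-1}{2(q+1)}$ has eigenfunction $\nu\cdot e$ and spectral projection
$$\varphi\mapsto\frac{\nu\cdot e}{|\mathcal E|}\int_{\partial\mathcal E}(\xi\cdot e)\,\varphi .$$
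For $q=-\kappa$, this eigenvalue equals $\lambda:=\frac{\kappa+1}{2(\kappa-1)}$.

For small $\varepsilon$, choose $\mathcal E_j$ with direction $e_j$ and $q_j=-\kappa+O(\varepsilon^2)$, so that this eigenvalue is $\lambda-\varepsilon^2|\mathcal E_j|\tau_j$. Add the ellipses $y_j+\varepsilon\mathcal E_j$ to $\Omega_-^\delta$. This is again a rounding of size $\delta$.

Any solution of the new problem has the form $u_b-\sum_j\int\mathcal G(\cdot,y)\varphi_j(y)\,ds_y$, where the jumps $\varphi_j$ of its normal derivative have mean zero. The transmission conditions read $(\lambda-\mathcal K_i^*)\varphi_i=\partial_\nu w_i$. Here $w_i$ is the solution minus the logarithmic single layer potential of $\varphi_i$. Decompose
$$\varphi_j(y_j+\varepsilon\xi)=\varepsilon^{-2}p_j^\varepsilon\,\frac{\nu\cdot e_j}{|\mathcal E_j|}+\varphi_j^\perp(\xi),$$
with $\varphi_j^\perp$ in the complementary spectral subspace. On that subspace, $\lambda-\mathcal K_j^*$ has an inverse bounded uniformly in $\varepsilon$.

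Expand the smooth kernels by Taylor's formula, use $\int_{\partial\mathcal E_j}\xi\,(\nu\cdot e_j)=|\mathcal E_j|e_j$, and project on the two subspaces. This gives
$$(\mathrm{diag}\,\tau+h)\,p^\varepsilon=b+O\big(\varepsilon(1+|p^\varepsilon|)+\varepsilon^2\|\varphi^\perp\|\big),\qquad\|\varphi^\perp\|\le C\big(1+|p^\varepsilon|+\varepsilon^2\|\varphi^\perp\|\big).$$
For the homogeneous problem, the same relations hold without $b$ and without the terms $1$. For small $\varepsilon$ they force $p^\varepsilon=0$ and $\varphi^\perp=0$. So the new rounding is non-resonant.

For the source $f$, they show that $p^\varepsilon\to p$ and that $\varphi^\perp$ stays bounded. The solution therefore converges to (20) in $\mathrm H^1(\Omega\setminus D_{3\delta})$ as $\varepsilon\to0$. $\square$

### 7.4 Conclusion

Inside the critical interval, no choice of shape makes rounding a regularization. For a sequence of roundings, convergence can occur only on a null set of contrasts, apart from those where the source does not excite the corner. For a continuous family, it fails at every contrast for a generic source.

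Three points are left open. We have not treated the endpoint $\kappa=-1/3$. Theorem 7.2 concerns generic sources, and not every source with $c^+(f)\ne0$. The roundings built in Theorem 7.3 have several components, and we have not proved that result for interfaces made of a single curve.
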